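\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\K}{{\cal K}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\T}{{\cal T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\pf}{\noindent P r o o f. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp estimates of Green's matrix for mixed boundary value problems
to the Stokes system in a polyhedral cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Key words}: Stokes system, Green's matrix, vertex singularities,
operator pencils

{\bf MSC (2020)}: 35J08, 35J57, 35Q30}

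\begin{abstract}
Dirichlet, in/outflow, slip or Neumann conditions for the Stokes system are
prescribed on the faces of a polyhedral cone. We remove the arbitrarily small
loss in the exponents from the estimates of Green's matrix due to Maz'ya and
Rossmann. The resulting powers and logarithms are attained at the vertex and at
every edge with a noninteger exponent. For the Neumann problem in an arbitrary
polyhedral cone, and for two classes of mixed problems, we prove the bound
$c\,|x-\xi|^{-1}$ for the velocity part of Green's matrix. For general mixed
problems this bound is false: the vertex exponent of a solution with finite
energy can be arbitrarily close to $-1/2$.
\end{abstract}

\section{Introduction}

Let $\K=\{x\in\mathbb R^3:\ x/|x|\in\Omega\}$ be a polyhedral cone with faces
$\Gamma_j$ and edges $M_k$. Near each point of $M_k$ it coincides with a
dihedron of angle $\theta_k\in(0,2\pi]$. We study Green's matrix
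$G=(G_{i,j})_{i,j=1}^4$ of the system
\begin{equation}\label{stokes}
-\Delta u+\nabla p=f,\qquad -\nabla\cdot u=g\quad\mbox{in }\K,
\end{equation}
where every face carries one of the conditions
\begin{itemize}
\item[(i)] $u=0$,
\item[(ii)] $u_\tau=0$, \ $-p+2\varepsilon_{n,n}(u)=0$,
\item[(iii)] $u_n=0$, \ $\varepsilon_{n,\tau}(u)=0$,
\item[(iv)] $-pn+2\varepsilon(u)n=0$.
\end{itemize}
Here $\varepsilon(u)$ is the symmetric part of $\nabla u$, and the subscripts
$n$, $\tau$ indicate normal and tangential components.

Pointwise estimates of $G$ go back to Maz'ya and Plamenevski\u{\i} \cite{mp83}
for the Dirichlet problem. The general case was treated by Maz'ya and Rossmann
\cite[Th.4.5, 4.6]{mr}. With the abbreviations $l=|\alpha|+\delta_{i,4}$ and
$m=|\gamma|+\delta_{j,4}$, their result for $|\xi|>2|x|$ reads
\begin{align}\label{old}
|\partial_x^\alpha\partial_\xi^\gamma G_{i,j}(x,\xi)|\le{}&
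c\,|x|^{\Lambda_+-l-\varepsilon}\,|\xi|^{-1-\Lambda_+-m+\varepsilon}\notag\\
&\times\prod_k\Big(\frac{r_k(x)}{|x|}\Big)^{\min(0,\mu_k-l-\varepsilon)}
\Big(\frac{r_k(\xi)}{|\xi|}\Big)^{\min(0,\mu_k-m-\varepsilon)} .
\end{align}
In this formula $\varepsilon>0$ is arbitrary and $r_k$ is the distance to $M_k$.
The numbers $\Lambda_+$ and $\mu_k$ are real parts of eigenvalues of operator
pencils ${\mathfrak A}(\lambda)$ and $A_k(\lambda)$ attached to the vertex and
to the edges. These estimates underlie the regularity theory in
\cite{mr07,mr09,mrbook}. They leave open what happens for $\varepsilon=0$. They
also leave open whether the Green matrix belonging to solutions with finite
energy satisfies, as in the whole space,
\begin{equation}\label{newton}
|G_{i,j}(x,\xi)|\le c\,|x-\xi|^{-1},\qquad i,j=1,2,3 .
\end{equation}
The present paper is concerned with both questions.

Section 2 contains a decomposition of solutions near an edge. It is applied in
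Section 3 to all cones, boundary conditions and Green matrices considered in
\cite{mr}. In place of (\ref{old}) we obtain
\begin{equation}\label{new}
|\partial_x^\alpha\partial_\xi^\gamma G_{i,j}(x,\xi)|\le
c\,\frac{|x|^{\Lambda_+-l}}{|\xi|^{1+\Lambda_++m}}
\Big(\log\frac{|\xi|}{|x|}\Big)^{\kappa_+-1}
\prod_k w_{k,l}\Big(\frac{r_k(x)}{|x|}\Big)\,
w_{k,m}\Big(\frac{r_k(\xi)}{|\xi|}\Big),
\end{equation}
together with corresponding estimates for all other positions of $x$ and $\xi$
(Theorem \ref{main}). Here $\kappa_+$ is the greatest length of a Jordan chain of
${\mathfrak A}$ on the line $\re\lambda=\Lambda_+$. The weight $w_{k,l}(t)$ is the
sum of $t^{\mu_k-l}(1+|\log t|)^{\nu_k}$ and a bounded term, and $\nu_k$ is read
off from the Jordan chains of $A_k$. By Theorem \ref{sharp}, the pair
$(\Lambda_+,\kappa_+)$ can never be improved. The same is true of
$(\mu_k,\nu_k)$ if $\mu_k$ is not an integer.

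These two theorems reduce (\ref{newton}) to a question about the spectrum of
${\mathfrak A}$ in the strip $-1\le\re\lambda\le0$. For the conditions (i)--(iii)
this strip was investigated by Kozlov, Maz'ya and Rossmann \cite{kmr98},
\cite[Ch.5, 6]{kmr2}. For the Neumann problem, Kozlov and Maz'ya \cite{km88}
showed that it contains only the eigenvalues $0$ and $-1$, provided that
$\partial\K$ is the graph of a Lipschitz function. This restriction reappears in
the regularity results of \cite{mr09}. The Dirichlet--Neumann problem in
Lipschitz domains was studied by Brown, Mitrea, Mitrea and Wright \cite{bmmw}
under a restriction on the angle at which the two parts of the boundary meet.
For estimates of its Green matrix in two dimensions, see \cite{okb,cy}.

In Section 4 we prove that the strip contains no eigenvalues except possibly $0$
and $-1$, and that (\ref{newton}) holds, in the following cases (Theorem
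\ref{strip} and Corollary \ref{cnewton}).
\begin{itemize}
\item The Neumann problem in an arbitrary polyhedral cone.
\item Mixed problems in which all faces of types (i)--(iii) lie in one plane.
\item Mixed problems with the conditions (ii) and (iv), or (iii) and (iv), in
which every face not of type (iv) lies in a supporting plane of $\K$.
\end{itemize}
For the Neumann problem we then have $\Lambda_+=0$, so that (\ref{newton})
follows from (\ref{new}) but not from (\ref{old}).

Section 5 shows that some hypothesis is needed. We construct cones with eight
faces of types (ii)--(iv) for which $\Lambda_+$ is arbitrarily close to the
trivial lower bound $-1/2$ (Theorem \ref{counter}). In these cones smooth data
produce unbounded velocities with finite energy, and (\ref{newton}) fails. We do
not decide whether (\ref{newton}) holds in every cone when only the conditions
(i) and (iv) occur.

\section{Solutions near the edge of a dihedron}

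We write $U=(u,p)=(U_1,\ldots,U_4)$, $V=(v,q)$ and
\[
\B(U,V)=\int\big(2\,\varepsilon(u):\varepsilon(v)-p\,\nabla\cdot v
-q\,\nabla\cdot u\big)\,dx ,
\]
the integral being taken over the cone or the dihedron under consideration. A
pair $U$ is {\em admissible} if $u=0$, $u_\tau=0$, $u_n=0$ on the faces of types
(i), (ii), (iii), respectively. It is a {\em local solution} in a ball $B$ if, on
the part of the domain lying in $B$, it is admissible, belongs to
$(W^{1,2})^3\times L_2$, and satisfies $\B(U,V)=0$ for all admissible $V$ of this
class with support in $B$.

\subsection{The edge exponents}

Let ${\cal D}=K\times\mathbb R$, where $K$ is an angle in the plane of the
variable $x'=(x_1,x_2)$ with polar coordinates $r,\varphi$. The operator formed
by the left-hand sides of (\ref{stokes}) and of the boundary conditions can be
written as
\[
L_0+L_1\partial_{x_3}+L_2\partial_{x_3}^2 ,
\]
where $L_0,L_1,L_2$ act only in $x'$. Applying $L_0$ to
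$(r^\lambda v(\varphi),r^{\lambda-1}q(\varphi))$, one obtains the pencil
$A(\lambda)$. Its eigenvalues are listed in \cite[Sec.2.9]{mr}. A {\em power
solution} with exponent $\lambda$ is a solution of $L_0U=0$ of the form
\begin{equation}\label{power}
\sum_{j=0}^{J}(\log r)^j\,\big(r^\lambda v_j(\varphi),\,
r^{\lambda-1}q_j(\varphi)\big).
\end{equation}
Nonzero power solutions exist exactly when $\lambda$ is an eigenvalue. The largest
possible value of $J+1$ is then the greatest length of a Jordan chain.

We call the eigenvalue $\lambda=1$ {\em inessential} if all its power solutions
are polynomials. Let $\mu$ be the smallest positive real part of an eigenvalue,
an inessential eigenvalue $1$ being disregarded. Let $\kappa$ be the greatest
length of a Jordan chain on the line $\re\lambda=\mu$. We put
\[
\nu=\begin{cases}\kappa&\mbox{if }\mu\in\{2,3,\ldots\},\\
\kappa-1&\mbox{otherwise.}\end{cases}
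\]
Further, let $n=0$ if $0$ is an eigenvalue. If it is not, let $n=1$ if $1$ is an
inessential eigenvalue, and $n=\infty$ otherwise. For $l=0,1,\ldots$ we define
\begin{equation}\label{weight}
w_l(t)=t^{\mu-l}(1+|\log t|)^{\nu}+t^{\max(n-l,0)},\qquad 0<t\le1,
\end{equation}
where the last term is omitted if $n=\infty$. For $t>1$ we set $w_l(t)=w_l(1)$.
Clearly $w_l\le w_{l+1}$, and $w_l(2t)$ is comparable to $w_l(t)$.

\subsection{Auxiliary results}

For a pair $W$ on $K\cap\{r<1/2\}$, the notation $W\in{\cal O}(\sigma)$ means that
\[
|\partial_{x'}^\alpha W_i|\le c_\alpha\,r^{\sigma-|\alpha|-\delta_{i,4}}
\quad\mbox{for all }\alpha,\ i .
\]
We use the same notation for right-hand sides of the operator $L_0$. In that case
$\sigma-\delta_{i,4}$ is replaced by $\sigma-2$ for the force, by $\sigma-1$ for
the divergence and the stress data, and by $\sigma$ for the boundary velocities.
The {\em degree} of a homogeneous pair or right-hand side is counted with the
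same shifts. Thus $L_j$ raises the degree by $j$ and maps ${\cal O}(\sigma)$ into
${\cal O}(\sigma+j)$.

\begin{Le}\label{kond}
Let $\sigma_0<\sigma<\sigma'$, $W\in{\cal O}(\sigma_0)$ and
$L_0W\in{\cal O}(\sigma')$. Then $W$ is the sum of power solutions with
$\sigma_0\le\re\lambda\le\sigma$ and of a remainder in ${\cal O}(\sigma)$. The
power solutions, and each of the constants $c_\alpha$ of the remainder, are
majorized by finitely many of the constants of $W$ and $L_0W$.
\end{Le}

\pf Let $V_\delta^l(K)$ be the space of functions $v$ such that
$r^{\delta-l+|\alpha|}\partial^\alpha v\in L_2(K)$ for $|\alpha|\le l$. After
multiplication by a cut-off function, $W$ belongs to
$(V^l_\delta)^3\times V_\delta^{l-1}$ whenever $l-1-\delta<\sigma_0$. Its image
under $L_0$ belongs to the corresponding space of data whenever
$l-1-\delta<\sigma'$. We apply Kondrat'ev's theorem on asymptotics (\cite{kon},
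\cite[Th.8.2.2]{kmr1}) to a line slightly to the left of $\re\lambda=\sigma_0$
and a line slightly to the right of $\re\lambda=\sigma$. Since $l$ is arbitrary,
the inequality $r^{\delta-l+1}|v|\le c\|v\|_{V_\delta^l(K)}$, $l\ge2$
\cite[Le.2.2]{mr}, gives the estimates of the remainder. \epf

\begin{Le}\label{poly}
{\em 1)} Let $a$ be a constant vector such that $(a,0)$ is admissible. Then the
equation $L_0Z=-L_1(a,0)$ has a polynomial solution of degree $1$.

{\em 2)} Let $F$ be a homogeneous polynomial right-hand side of degree $d$,
$2\le d\le\mu$. If $d<\mu$, the equation $L_0Z=F$ has a polynomial solution of
degree $d$. If $d=\mu$, it has a solution of the form {\em(\ref{power})} with
$\lambda=d$ and $J\le\kappa$.
\end{Le}

\pf 1) Consider
\[
u=x_3a-(a\cdot x)e_3+a_3\big(-\tfrac12x_1,-\tfrac12x_2,x_3\big),\qquad p=-a_3 .
\]
This pair has the form $x_3(a,0)+Z(x')$, and $\nabla\cdot u=0$. Its stress tensor
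is $3a_3\,e_3\otimes e_3$, so the traction vanishes on both faces. If there is a
face of type (i), then $a=0$. On a face of type (ii) the vector $a$ is normal.
Hence $a_3=a\cdot x=0$ and $u=x_3a$ there. On a face of type (iii), all three
terms of $u$ are tangential. Thus $(u,p)$ solves the homogeneous problem in
${\cal D}$, which is the assertion.

2) If $d$ is not an eigenvalue, $L_0$ is injective on the polynomial pairs of
degree $d$. These pairs and the right-hand sides both form spaces of dimension
$4d+3$ (cf.\ \cite[Le.2.13]{mr}). If $d=\mu$, we take the residue at $\lambda=d$
of $(\lambda-d)^{-1}(r^\lambda v,r^{\lambda-1}q)$, where
$(v,q)=A(\lambda)^{-1}(F|_{r=1})$. The pole has order at most $\kappa+1$. \epf

\subsection{Decomposition of local solutions}

Let $U$ be a local solution in the unit ball centered at the origin, and let
$\|U\|$ be its $W^{1,2}\times L_2$ norm there. By \cite[Le.3.3]{mr}, for every
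sufficiently small $\sigma_0>0$ we have
\begin{equation}\label{start}
|\partial_{x'}^\alpha\partial_{x_3}^jU_i(x)|\le
c\,r^{\min(0,\sigma_0-|\alpha|-\delta_{i,4})}\,\|U\|
\quad\mbox{for }r<1/2,\ |x_3|<1/2 .
\end{equation}
We improve this by the usual device of regarding the $x_3$-derivatives as data of
a plane problem (cf.\ \cite{dauge,mr}).

\begin{Le}\label{edge}
There is a number $\sigma>\mu$ such that, for all $j\ge0$ and $|x_3|<1/2$,
\begin{equation}\label{dec}
\partial_{x_3}^jU(\cdot,x_3)=\Pi+\Sigma+R,\qquad R\in{\cal O}(\sigma).
\end{equation}
Here $\Pi$ is a sum of polynomial pairs of degrees $d$, $n\le d\le\mu$, and
$\Sigma$ is a sum of pairs {\em(\ref{power})} with $\re\lambda=\mu$, $J\le\nu$.
Both lie in fixed finite-dimensional spaces. Their norms and the constants of $R$
do not exceed $c\|U\|$. Consequently,
\begin{equation}\label{edgeest}
|\partial_x^\alpha U_i(x)|\le c\,w_{|\alpha|+\delta_{i,4}}(r)\,\|U\|
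\quad\mbox{for }r<1/2,\ |x_3|<1/2 .
\end{equation}
If $\mu$ is not an integer, then $\Sigma$ is uniquely determined and is a sum of
power solutions.
\end{Le}

\pf We may assume that $\sigma_0<\min(1,\mu)$. By (\ref{start}),
$\partial_{x_3}^ju(\cdot,x_3)$ has a limit $a_j$ as $r\to0$, and
$\partial_{x_3}^jU-(a_j,0)\in{\cal O}(\sigma_0)$. The pair $(a_j,0)$ is admissible
and is therefore a power solution with exponent $0$. In particular, $a_j=0$ unless
$n=0$. Thus (\ref{dec}) holds for all $j$ with $\sigma=\sigma_0$ and $\Sigma=0$.

Suppose that (\ref{dec}) holds for all $j$ with $\Sigma=0$ and some
$\sigma\in[\sigma_0,\mu)$. Let $\sigma<\sigma_1<\sigma+1$, where either
$\sigma_1<\mu$, or $\sigma_1>\mu$ and the interval $(\mu,\sigma_1]$ contains
neither an integer nor the real part of an eigenvalue. The right-hand side of
\[
L_0\,\partial_{x_3}^jU=-L_1\partial_{x_3}^{j+1}U-L_2\partial_{x_3}^{j+2}U
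\]
is the sum of an element of ${\cal O}(\sigma+1)$ and of homogeneous polynomials
$F_d$ of degrees $d\ge n+1$, where $F_1=-L_1(a_{j+1},0)$. For $d\le\sigma_1$ let
$Z_d$ be the solution of $L_0Z_d=F_d$ given by Lemma \ref{poly}. Then
\[
W=\partial_{x_3}^jU-(a_j,0)-\sum_{d\le\sigma_1}Z_d
\]
belongs to ${\cal O}(\sigma_0)$, and $L_0W\in{\cal O}(\sigma')$ for some
$\sigma'>\sigma_1$. By Lemma \ref{kond}, $W$ is a sum of power solutions with
$0<\re\lambda\le\sigma_1$, up to a remainder in ${\cal O}(\sigma_1)$. Those with
$\re\lambda<\mu$ are polynomials of degree $1$ and occur only if $n\le1$.

Hence (\ref{dec}) holds with $\sigma_1$ in place of $\sigma$. If $\sigma_1<\mu$,
then again $\Sigma=0$. If $\sigma_1>\mu$, then $\Sigma$ consists of power
solutions with $\re\lambda=\mu$ and, for $\mu\in\{2,3,\ldots\}$, of $Z_\mu$. All
bounds are uniform in $x_3$, and we pass $\mu$ after finitely many steps.
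Differentiating (\ref{dec}) and using $w_l\le w_{l+1}$, we get (\ref{edgeest}).
For noninteger $\mu$, no nonzero sum $\Pi+\Sigma$ belongs to ${\cal O}(\sigma)$
and no nonzero $\Sigma$ is a polynomial. This gives the uniqueness. \epf

\section{Green's matrix in a polyhedral cone}

The quantities $A,\mu,\nu,n,w_l$ belonging to the edge $M_k$ are denoted by
$A_k,\mu_k,\nu_k,n_k,w_{k,l}$. We set
\[
W_l(x,d)=\prod_k w_{k,l}\big(r_k(x)/d\big).
\]

\subsection{Weak solutions and the vertex pencil}

Let $\rho=|x|$ and $\omega=x/|x|$. By $E_\beta$ we denote the space of admissible
pairs with finite norm
\[
\|U\|_{E_\beta}=\Big(\int_\K\rho^{2\beta}\big(|\nabla u|^2+\rho^{-2}|u|^2
+|p|^2\big)\,dx\Big)^{1/2}.
\]
The form $\B$ generates an operator $\A_\beta:E_\beta\to E_{-\beta}^*$, whose
transpose is $\A_{-\beta}$. Insert the admissible pairs
\begin{equation}\label{homog}
U=\big(\rho^\lambda u(\omega),\rho^{\lambda-1}p(\omega)\big),\qquad
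V=\big(\rho^{-1-\lambda}v(\omega),\rho^{-2-\lambda}q(\omega)\big),
\end{equation}
where $u,v\in W^{1,2}(\Omega)^3$ and $p,q\in L_2(\Omega)$, into the integrand of
$\B$, and integrate over $\Omega$. The resulting form generates the pencil
${\mathfrak A}(\lambda)$. Its power solutions are defined as in (\ref{power}),
with $\rho,\omega$ in place of $r,\varphi$. We call $\beta$ {\em regular} if the
line $\re\lambda=-\beta-1/2$ contains no eigenvalues. The following facts are
taken from \cite[Sec.4.2, Th.4.2, 4.4, 4.5]{mr}.
\begin{itemize}
\item[(F1)] In a vertical strip of finite width, the spectrum of ${\mathfrak A}$
consists of finitely many eigenvalues of finite algebraic multiplicity.
\item[(F2)] If $\beta$ is regular, then $\A_\beta$ is an isomorphism.
\item[(F3)] If $\beta,\beta'$ are regular and
$F\in E_{-\beta}^*\cap E_{-\beta'}^*$, then $\A_\beta^{-1}F-\A_{\beta'}^{-1}F$ is a
sum of power solutions with $\re\lambda$ between $-\beta-1/2$ and $-\beta'-1/2$.
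\item[(F4)] For regular $\beta$, the Green matrix $G$ is the kernel of
$\A_\beta^{-1}$ outside the diagonal:
\[
(\A_\beta^{-1}\Phi)_i(x)=\sum_j\int_\K G_{i,j}(x,\xi)\Phi_j(\xi)\,d\xi
\quad\mbox{for }\Phi\in C_0^\infty(\K)^4,\ x\notin\mbox{supp}\,\Phi .
\]
The function $G_{i,j}$ is smooth for $x\ne\xi$ and positively homogeneous of
degree $-1-\delta_{i,4}-\delta_{j,4}$.
\end{itemize}
The sum of power solutions in (F3) depends continuously on $F$, as one sees by
restricting it to $1<\rho<2$.

We fix a regular $\beta$. Let $\re\lambda=\Lambda_\pm$ be the lines nearest to
$\re\lambda=-\beta-1/2$, on the right and on the left, which contain eigenvalues.
Let $\kappa_\pm$ be the greatest lengths of Jordan chains on these lines. (If one
of the half-planes contains no eigenvalues, the corresponding estimate below
holds with any exponent.)

\subsection{Estimates of Green's matrix}

Let $B_d(x)$ be the ball with center $x$ and radius $d$. With all norms taken in
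$L_2(\K\cap B_d(x))$, we put
\[
N(U;x,d)=d^{-1/2}\big(\|\nabla u\|+\|p\|\big)+d^{-3/2}\|u\| .
\]

\begin{Le}\label{local}
Let $x\in\K$ and $0<d\le|x|/4$. Then for every real $\beta'$
\begin{equation}\label{Nbound}
N(U;x,d)\le c\,d^{-1/2}|x|^{-\beta'}\|U\|_{E_{\beta'}} .
\end{equation}
If $U$ is a local solution in $B_d(x)$ and $l=|\alpha|+\delta_{i,4}$, then
\begin{equation}\label{locest}
|\partial^\alpha U_i(x)|\le c\,d^{-l}\,W_l(x,d)\,N(U;x,d).
\end{equation}
\end{Le}

\pf By homogeneity, let $|x|=1$. H\"older's inequality gives
$d^{-1}\|u\|_{L_2}\le c\|u\|_{L_6}$ on $\K\cap B_d(x)$. So (\ref{Nbound}) follows
from the imbedding $W^{1,2}\subset L_6$ on $\K\cap\{1/2<\rho<2\}$.

Let $c_0$ be a small positive number depending only on $\K$. Suppose that
$r_k(x)<c_0d/4$ for some $k$, and let $y$ be the point of $M_k$ nearest to $x$.
In the ball $B_{c_0d}(y)\subset B_d(x)$ the cone coincides with a dihedron, and
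the factors of $W_l$ belonging to the other edges are comparable to $1$. Hence
(\ref{locest}) follows from (\ref{edgeest}) by a dilation. If $r_k(x)\ge c_0d/4$
for all $k$, then $W_l(x,d)$ is comparable to $1$, and (\ref{locest}) is the usual
local estimate in the interior or near a flat boundary \cite{adn}. \epf

As in \cite{mp83,mr}, the two variables of $G$ will be treated by duality.

\begin{Th}\label{main}
Let $\beta$ be regular, $l=|\alpha|+\delta_{i,4}$ and $m=|\gamma|+\delta_{j,4}$.
If $|x|/2\le|\xi|\le2|x|$ and $x\ne\xi$, then
\begin{equation}\label{mid}
|\partial_x^\alpha\partial_\xi^\gamma G_{i,j}(x,\xi)|\le
c\,|x-\xi|^{-1-l-m}\,W_l(x,|x-\xi|)\,W_m(\xi,|x-\xi|).
\end{equation}
Furthermore,
\begin{equation}\label{far}
|\partial_x^\alpha\partial_\xi^\gamma G_{i,j}(x,\xi)|\le
c\,\frac{|x|^{\Lambda_\pm-l}}{|\xi|^{1+\Lambda_\pm+m}}\,
\Big|\log\frac{|x|}{|\xi|}\Big|^{\kappa_\pm-1}\,W_l(x,|x|)\,W_m(\xi,|\xi|),
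\end{equation}
with the upper sign for $|\xi|>2|x|$ and the lower sign for $|x|>2|\xi|$.
\end{Th}

\pf By homogeneity we may take $|\xi|=1$. Let $0<d\le1/4$. Consider the space of
all admissible pairs which are locally of class $W^{1,2}\times L_2$ in
$\bar\K\setminus\{0\}$. On the subspace of local solutions in $B_d(\xi)$, the
functional $V\mapsto\partial^\gamma V_j(\xi)$ satisfies (\ref{locest}). By the
Hahn--Banach theorem, it has an extension $F$ to the whole space such that
\[
|F(V)|\le c\,d^{-m}W_m(\xi,d)\,N(V;\xi,d).
\]
By (\ref{Nbound}), for every fixed $\beta'$ we have
\begin{equation}\label{M}
\|F\|_{E_{-\beta'}^*}\le cH,\qquad\mbox{where }H=d^{-m-1/2}W_m(\xi,d).
\end{equation}
The pair $Y=\A_\beta^{-1}F$ is a local solution outside $\overline{B_d(\xi)}$. Let
$\Phi\in C_0^\infty(\K\setminus\overline{B_d(\xi)})^4$ and
$V=\A_{-\beta}^{-1}\Phi$. Then $V$ is a local solution in $B_d(\xi)$, and by (F4)
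it is represented there by the transposed kernel. Therefore
\[
\int_\K Y\cdot\Phi\,dx=\B(Y,V)=F(V)=\partial^\gamma V_j(\xi)
=\sum_i\int_\K\partial_\xi^\gamma G_{i,j}(x,\xi)\,\Phi_i(x)\,dx .
\]
Thus $Y_i(x)=\partial_\xi^\gamma G_{i,j}(x,\xi)$ for $|x-\xi|>d$.

For the proof of (\ref{mid}) we choose $d=|x-\xi|/20$, so that
$d\le\min(|x|,|\xi|)/4$. By (\ref{Nbound}), (\ref{M}) and (F2), we have
$N(Y;x,d)\le c\,d^{-1/2}H$. Now (\ref{locest}) yields (\ref{mid}).

Let $|x|<1/2$. We choose $d=1/4$ and a number $\Lambda'=-\beta'-1/2>\Lambda_+$
such that there are no eigenvalues with $\Lambda_+<\re\lambda\le\Lambda'$. By (F3)
and (\ref{M}), $Y=Y^0+Y'$. Here $Y^0$ is a sum of power solutions with
$\re\lambda=\Lambda_+$ whose coefficients do not exceed $cH$, and
$\|Y'\|_{E_{\beta'}}\le cH$. Using the form of $Y^0$ and (\ref{Nbound}), we find
\[
N(Y;x,|x|/4)\le cH\Big(|x|^{\Lambda_+}\big|\log|x|\big|^{\kappa_+-1}
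+|x|^{\Lambda'}\Big).
\]
The balls $B_{|x|/4}(x)$ and $B_{1/4}(\xi)$ have disjoint closures, so
(\ref{locest}) applies and gives (\ref{far}). For $|x|>2$ we argue in the same way
with $\Lambda'$ slightly less than $\Lambda_-$. \epf

\begin{Rem}
{\em Let $\lambda_1$ be an eigenvalue of $A_k$ with smallest positive real part.
For $t\le1$ we have $w_{k,l}(t)\le c\,t^{\min(0,\mu_k-l-\varepsilon)}$. If $0$ is
not an eigenvalue of $A_k$ and $l<\re\lambda_1$, then also
$w_{k,l}(t)\le c\,t^{\re\lambda_1-l-\varepsilon}$. Hence Theorem \ref{main}
contains both versions of the estimates of $G$ in \cite[Th.4.5, 4.6]{mr}. Our
convention on inessential eigenvalues corresponds to the passage from
$\lambda_1=1$ to the next eigenvalue made there. Note that this passage is not
possible for two faces of the same type (ii) or (iii) with $\pi/2<\theta_k<\pi$,
although formula (4.4) of \cite{mr} includes this case. Indeed,
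$\pi/\theta_k-1\in(0,1)$ is then an eigenvalue.}
\end{Rem}

\subsection{Sharpness of the estimates}

\begin{Th}\label{sharp}
{\em 1)} There exist $\Phi\in C_0^\infty(\K)^4$, $\omega\in\Omega$ and an index
$i$ such that $U=\A_\beta^{-1}\Phi$ satisfies
\[
|U_i(\rho\omega)|\ge c\,\rho^{\Lambda_+-\delta_{i,4}}\,|\log\rho|^{\kappa_+-1}
\]
for all small $\rho$, where $c>0$. If $\Lambda_+\ne1$, one can take $i\le3$. The
same is true for $\Lambda_-,\kappa_-$ and large $\rho$.

{\em 2)} Let $\mu_k$ be noninteger and $x^0\in M_k$. There exist
$\Phi\in C_0^\infty(\K)^4$ and a unit vector $\omega\perp M_k$ pointing into $\K$
such that $(u,p)=\A_\beta^{-1}\Phi$ satisfies
\[
|\partial_r^l\,u(x^0+r\omega)|\ge c\,r^{\mu_k-l}\,|\log r|^{\nu_k}
\]
for small $r$ and each $l>\mu_k$. If $n_k>\mu_k$, this holds for each $l\ge0$.
\end{Th}

By (F4), the same lower bounds hold for the maximum, over $j$ and
$\xi\in\mbox{supp}\,\Phi$, of the moduli of the corresponding elements
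$G_{i,j}(\cdot,\xi)$ or their derivatives.
\medskip

\pf If the velocity part of an eigenvector of ${\mathfrak A}$ or $A_k$ vanishes,
then the corresponding pressure is a nonzero constant, and so $\lambda=1$.

1) Let $\beta'$ be as in the preceding proof. The continuous mapping
$F\mapsto\A_\beta^{-1}F-\A_{\beta'}^{-1}F$ on $E_{-\beta}^*\cap E_{-\beta'}^*$ has
finite-dimensional range. This range contains every power solution $Y^0$ with
$\re\lambda=\Lambda_+$. Indeed, if $\zeta$ is a cut-off function equal to one near
the vertex and $F=\B(\zeta Y^0,\cdot)$, then $\A_\beta^{-1}F=\zeta Y^0$ and
$\A_{\beta'}^{-1}F=(\zeta-1)Y^0$. The set $C_0^\infty(\K)^4$ is dense in
$E_{-\beta}^*\cap E_{-\beta'}^*$, because no nonzero element of the Hilbert space
$E_{-\beta}+E_{-\beta'}$ annihilates it. Its image is therefore the whole range.

We choose $Y^0$ containing the power $(\log\rho)^{\kappa_+-1}$, whose coefficient
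is an eigenvector, and then $\Phi$ such that
$\A_\beta^{-1}\Phi=Y^0+\A_{\beta'}^{-1}\Phi$. By Lemma \ref{local}, the $i$th
component of the last term is $O(\rho^{\Lambda'-\delta_{i,4}})$ on each ray in
$\K$. It remains to choose $i$ and $\omega$ such that the $i$th component of the
eigenvector does not vanish at $\omega$. For $\Lambda_-$ one replaces $\zeta$ by
$1-\zeta$.

2) Let $B$ be a small ball centered at $x^0$, and let ${\cal F}$ be the closure of
$C_0^\infty(\K\setminus\bar B)^4$ in $E_{-\beta}^*$. It consists of all
functionals which vanish on the pairs supported in $\bar B$. For $F\in{\cal F}$,
the pair $\A_\beta^{-1}F$ is a local solution in $B$. The term $\Sigma$ in its
decomposition (\ref{dec}) at $x^0$, with $j=0$, is a continuous linear function of
$F$ with finite-dimensional range. This range contains every power solution $Y^0$
of $A_k$ with $\re\lambda=\mu_k$: take $F=\A_\beta(\zeta Y^0)$, where $\zeta$ is a
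cut-off function equal to one near $\bar B$.

As before, some $\Phi\in C_0^\infty(\K\setminus\bar B)^4$ gives $\Sigma=Y^0$, where
$Y^0$ contains $(\log r)^{\nu_k}$. Differentiation in $r$ preserves this power,
since $\lambda(\lambda-1)\cdots(\lambda-l+1)\ne0$. The polynomial $\Pi$ does not
contribute if $l>\mu_k$ or $n_k>\mu_k$. \epf

\section{Eigenvalues in the strip $-1\le\re\lambda\le0$}

From now on $\nabla$, $\dv$, $\curl$ and $\Delta$ are the covariant operators on
the unit sphere $S^2$. For a tangential vector field $\psi$, let $e(\psi)$ be the
symmetric part of $\nabla\psi$, and let $e^0(\psi)=e(\psi)-\frac12(\dv\psi)I$. The
norm and the Hermitian scalar product in $L_2$ are denoted by $\|\cdot\|$ and
$(\cdot,\cdot)$.

\subsection{A transformation of the pencil}

Let $X$ be the space of pairs $(\phi,\psi)$, consisting of a function and a
tangential field of class $W^{1,2}(\Omega)$, such that
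\begin{itemize}
\item $\phi=0$ and $\psi=0$ on the sides of type (i),
\item $\phi=0$ and $\psi$ is normal to the side on those of type (ii),
\item $\psi$ is tangent to the side on those of type (iii).
\end{itemize}
On $X\times L_2(\Omega)$ we introduce the symmetric bilinear form
\begin{align*}
\T_s\big((\phi,\psi,t),(\eta,z,t')\big)=\int_\Omega\Big(&3s(s-2)\,\phi\eta
+s\,(\nabla\phi-\psi)\cdot(\nabla\eta-z)+2\,e^0(\psi):e^0(z)\\
&+t\,(\dv z+s\eta)+t'\,(\dv\psi+s\phi)\Big)\,d\omega .
\end{align*}
A $\lambda$-dependent rescaling of the radial against the tangential component is
familiar from the treatment of the conditions (i)--(iii), see
\cite[Ch.5, 6]{kmr2}. In the following version no integration by parts is
performed, so it applies to (iv) as well.

\begin{Le}\label{transf}
Let $\lambda\ne1,-2$ and $s=(1-\lambda)(2+\lambda)$. Invertible substitutions,
depending analytically on $\lambda$, transform the form of
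$s\,{\mathfrak A}(\lambda)$ into $\T_s$.
\end{Le}

\pf In (\ref{homog}) write $u=\phi\,\omega+u_\omega$ and $v=\eta\,\omega+v_\omega$
with tangential $u_\omega,v_\omega$. Put $\lambda'=-1-\lambda$. Then
$s=(1-\lambda)(1-\lambda')$ and $\lambda\lambda'=s-2$. For $\rho=1$ the
divergences of the two velocities are
\[
D=\dv u_\omega+(2+\lambda)\phi,\qquad D'=\dv v_\omega+(2+\lambda')\eta .
\]
The strain tensor of the first velocity has the blocks
\[
\varepsilon_{\rho\rho}=\lambda\phi,\qquad
2\varepsilon_{\rho\omega}=\nabla\phi-(1-\lambda)u_\omega,\qquad
\varepsilon_{\omega\omega}=e(u_\omega)+\phi I
=e^0(u_\omega)+\tfrac12(D-\lambda\phi)I .
\]
With $\psi=(1-\lambda)u_\omega$ and $z=(1-\lambda')v_\omega$, the integrand of $\B$
is therefore
\[
3\lambda\lambda'\phi\eta+(\nabla\phi-\psi)\cdot(\nabla\eta-z)
+\tfrac2s\,e^0(\psi):e^0(z)+\big(\tfrac12D-\lambda\phi-p\big)D'
+\big(\tfrac12D'-\lambda'\eta-q\big)D .
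\]
We have $(1-\lambda)D=\dv\psi+s\phi$ and $(1-\lambda')D'=\dv z+s\eta$. It remains
to set $t=(1-\lambda)(\frac12D-\lambda\phi-p)$ and
$t'=(1-\lambda')(\frac12D'-\lambda'\eta-q)$. \epf

\subsection{An inequality for the eigenvectors}

Let $-1\le\re\lambda\le0$. We write $s-2=\frac14-(\lambda+\frac12)^2=a+ib$. Then
$a\ge(\im\lambda)^2$ and $|b|\le|\im\lambda|$, so that $b^2\le a$. This implies
\begin{equation}\label{ab}
\re\big(s(s-2)\big)\ge a(a+1),\qquad |s-2|^2\le a(a+1),\qquad
|s|^2\le2(a+1)(a+2).
\end{equation}
Suppose that $\lambda$ is an eigenvalue. Let $(\phi,\psi,t)\ne0$ belong to the
kernel of $\T_s$, and put $\tau=\nabla\phi-\psi$. Then $\dv\psi=-s\phi$, and for all
$(\eta,z)\in X$
\begin{equation}\label{eqs}
(t,\dv z)=s(\tau,z)-2\big(e^0(\psi),e^0(z)\big),\qquad
(t,\eta)=-3(s-2)(\phi,\eta)-(\tau,\nabla\eta).
\end{equation}
Testing $\T_s$ with $(\bar\phi,\bar\psi,0)$, we obtain
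\begin{equation}\label{energy}
3s(s-2)\|\phi\|^2+s\|\tau\|^2+2\|e^0(\psi)\|^2+2ib\,(t,\phi)=0 .
\end{equation}
Note that $\phi\ne0$. Otherwise the real part of (\ref{energy}) would give
$\psi=-\tau=0$, and (\ref{eqs}) would give $t=0$.

\begin{Le}\label{real}
For every cone and all boundary conditions, ${\mathfrak A}$ has no eigenvalues on
the line $\re\lambda=-1/2$ or in the interval $(-1,0)$. If $0$ and $-1$ are
eigenvalues, they have no generalized eigenvectors. The eigenvectors for
$\lambda=0$ have constant velocity and zero pressure.
\end{Le}

\pf For all these $\lambda$ we have $b=0$. As $\phi\ne0$, (\ref{energy}) forces
$s=2$, $\tau=0$ and $e^0(\psi)=0$. Then $t=0$ by (\ref{eqs}). For $\lambda=0$, the
formulas in the proof of Lemma \ref{transf} show that the strain and the pressure
vanish. A rigid motion which is homogeneous of degree $0$ is constant.

Put $y=(\phi,\psi,0)$. The form $\T_2$ is real and symmetric, so $\bar y$ also lies
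in its kernel. Since $ds/d\lambda\ne0$ at $\lambda=0$ and $\lambda=-1$, a
generalized eigenvector can exist only if $\partial_s\T_s(y,\bar y)|_{s=2}=0$. But
this number equals $6\|\phi\|^2$. \epf

For $b\ne0$ the difficulty is the last term of (\ref{energy}), which contains the
pressure. We eliminate it by means of a second test field.

\begin{Le}\label{key}
If $\phi=\eta+\dv z$ in $\Omega$ with $(\eta,z)\in X$, then
$3a(a+1)\|\phi\|^2\le J$, where
\[
J=\frac a{a+2}\,\|\bar sz-\nabla\eta\|^2+2a\,\|e^0(z)\|^2
-6b\,\im\big((s-2)(\phi,\eta)\big).
\]
\end{Le}

\pf By (\ref{ab}) and (\ref{energy}),
\[
3a(a+1)\|\phi\|^2+(a+2)\|\tau\|^2+2\|e^0(\psi)\|^2\le2b\,\im(t,\phi).
\]
By (\ref{eqs}),
\[
(t,\phi)=(\tau,\bar sz-\nabla\eta)-2\big(e^0(\psi),e^0(z)\big)-3(s-2)(\phi,\eta).
\]
Cauchy's inequality and $b^2\le a$ give
$2b\,\im(t,\phi)\le(a+2)\|\tau\|^2+2\|e^0(\psi)\|^2+J$. \epf

\subsection{Vector fields with prescribed divergence}

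Let $\Omega'$ be the sphere or a spherical polygon. Let $z\in W^{1,2}(\Omega')$ be
a field which, on each side, is either tangent or normal to that side. Then
\begin{equation}\label{bochner}
2\|z\|^2+2\|e^0(z)\|^2=\|\dv z\|^2+\|\curl z\|^2\quad\mbox{on }\Omega' .
\end{equation}
Indeed, since $|\nabla z|^2=|e^0(z)|^2+\frac12|\dv z|^2+\frac12|\curl z|^2$, this is
Bochner's identity $\|\nabla z\|^2+\|z\|^2=\|\dv z\|^2+\|\curl z\|^2$. On a
geodesic side, each boundary term is the product of one component of $z$ and the
tangential derivative of the other, so it vanishes. The corners do not contribute,
because points have zero capacity.

A function or field on a hemisphere is called {\em zonal} if it is invariant under
the rotations about the axis. The {\em zonal part} is the average over these
rotations. The next proof uses the classical connection between the divergence
equation and conjugate harmonic functions \cite{fr,hp}.

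\begin{Le}\label{hemi}
Let $S_+$ be a hemisphere, and let $f\in L_2(S_+)$ have zonal part zero. Then there
is a field $z\in W_0^{1,2}(S_+)$ with zonal part zero such that $\dv z=f$ and
$\|\curl z\|\le\|f\|$.
\end{Le}

\pf We may assume that $f$ is real. By (\ref{bochner}), the operator
$z\mapsto(\dv z,\curl z)$ on $W_0^{1,2}(S_+)$ is injective and has closed range.
The orthogonal complement of the range consists of the $L_2$ solutions of the
Cauchy--Riemann system. It is thus spanned by the constant pairs and the pairs
$(g,g^*)$ of conjugate harmonic functions vanishing at the pole.

In the stereographic coordinate the area element is radial. Expansion in power
series therefore shows that $g\mapsto g^*$ is an isometry in $L_2(S_+)$. Let $h$ be
the orthogonal projection of $f$ onto the harmonic functions vanishing at the
pole. Then $(f,g)-(h^*,g^*)=0$ for all such $g$, and $f$, $h^*$ have mean value
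zero. Hence $(f,-h^*)=(\dv z,\curl z)$ for some $z$, and $\|h^*\|=\|h\|\le\|f\|$.
The zonal part of $z$ has zero divergence and curl, so it vanishes. \epf

\subsection{Problems without eigenvalues in the open strip}

\begin{Th}\label{strip}
Suppose that one of the following conditions is satisfied.
\begin{itemize}
\item[{\em(a)}] All faces are of type {\em(iv)}.
\item[{\em(b)}] The faces not of type {\em(iv)} are all of type {\em(ii)} or all of
type {\em(iii)}, and $\K$ lies on one side of the plane of each of them.
\item[{\em(c)}] All faces of types {\em(i)--(iii)} lie in one plane.
\end{itemize}
Then the strip $-1\le\re\lambda\le0$ contains no eigenvalues of ${\mathfrak A}$
except possibly $0$ and $-1$, and these have no generalized eigenvectors.
\end{Th}

\pf By Lemma \ref{real} it suffices to exclude eigenvalues with $b\ne0$. For these
we have $a>0$. We extend $\phi$ by zero and construct $\eta,z$ on a larger domain.
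Taking the integrals in $J$ over that domain can only increase $J$. In view of
Lemma \ref{key}, it is enough to achieve $J<3a(a+1)\|\phi\|^2$ there. If $\eta$ is
constant, $(\phi,\eta)\ge0$ and (\ref{bochner}) applies, then the last term of $J$
equals $-6b^2(\phi,\eta)\le0$, and (\ref{ab}) gives
\begin{equation}\label{Jsimple}
J\le a(a+1)\big(\|\dv z\|^2+\|\curl z\|^2\big).
\end{equation}

1) In case (a) let $\Omega'=S^2$. In case (b) let $\Omega'\supset\Omega$ be the
intersection of the hemispheres determined by the faces not of type (iv). For
faces of type (ii) we put $\eta=0$ and solve $\Delta h=\phi$ in $\Omega'$ with the
homogeneous Dirichlet condition. In the other cases we let $\eta$ be the mean value
of $\phi$ over $\Omega'$ and solve $\Delta h=\phi-\eta$, with the homogeneous
Neumann condition if $\Omega'$ has a boundary. All angles of $\Omega'$ are less than
$\pi$, so $h\in W^{2,2}(\Omega')$ (see, e.g., \cite{dauge}). With $z=\nabla h$, the
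restriction of $(\eta,z)$ to $\Omega$ belongs to $X$. By (\ref{Jsimple}),
$J\le a(a+1)\|\phi\|^2$.

2) In case (c) let the plane be $x_3=0$. We construct $\eta$ and $z$ separately on
the two hemispheres, so that they vanish on the equator. Their restrictions to
$\Omega$ then form an element of $X$. Consider $S_+=\{\omega_3>0\}$, with the area
normalized to $1$. Write $\phi=\phi_1+\phi_2$, where $\phi_1$ is the zonal part.

For $\phi_2$ we use the field $z_2$ from Lemma \ref{hemi}. For $\phi_1$ we put
$\eta=2M\omega_3$, where $M$ is the mean value of $\phi_1$. We take $z_1=\nabla h$,
where $h$ is a zonal solution of the Neumann problem for $\Delta h=\phi_1-\eta$.
Both components of $z_1$ vanish on the equator. Let $z=z_1+z_2$. By orthogonality
$J=J_1+J_2$, where $J_1$ belongs to $(\phi_1,\eta,z_1)$ and $J_2$ to
$(\phi_2,0,z_2)$. By (\ref{Jsimple}),
\[
J_2\le2a(a+1)\|\phi_2\|^2 .
\]

We estimate $J_1$. We have $\|1-2\omega_3\|^2=1/3$ and
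$\|\phi_1\|^2=|M|^2+\|\phi_1-M\|^2$. Hence
\[
\|\phi_1-\eta\|^2\le\Big(\|\phi_1-M\|+\frac{|M|}{\sqrt3}\Big)^2
\le\frac43\|\phi_1\|^2,\qquad
\big|(\phi_1,\eta)-|M|^2\big|\le\frac{|M|\,\|\phi_1-M\|}{\sqrt3}
\le\frac{\|\phi_1\|^2}{2\sqrt3}.
\]
The last term of $J_1$ is therefore at most
\[
-6b^2|M|^2+\sqrt3\,|b|\,|s-2|\,\|\phi_1\|^2\le\sqrt3\,a(a+1)\|\phi_1\|^2 .
\]
The smallest positive Neumann eigenvalue of $-\Delta$ on zonal functions is $6$.
Thus $\|z_1\|^2\le\frac16\|\phi_1-\eta\|^2\le\frac29\|\phi_1\|^2$. Put
$z'=z_1-\frac12\nabla\eta$. From (\ref{bochner}) and
$\|\nabla\eta\|^2=2\|\eta\|^2$ we get
\[
2\|z'\|^2+2\|e^0(z_1)\|^2=\|\phi_1-\eta\|^2+2\re(\phi_1-\eta,\eta)+\|\eta\|^2
=\|\phi_1\|^2 .
\]
Finally, $\bar sz_1-\nabla\eta=2z'+(\bar s-2)z_1$. Cauchy's inequality and
(\ref{ab}) give
\[
\frac1{a+2}\|\bar sz_1-\nabla\eta\|^2\le2\|z'\|^2+\frac{|s-2|^2}a\|z_1\|^2
\le2\|z'\|^2+(a+1)\|z_1\|^2 .
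\]
Altogether $J_1\le(1+\frac29+\sqrt3)\,a(a+1)\|\phi_1\|^2$. Since
$\frac{11}9+\sqrt3<3$, the proof is complete. \epf

By Lemma \ref{real}, the number $\beta=0$ is always regular. It corresponds to
solutions with finite energy.

\begin{Co}\label{cnewton}
Under any of the conditions {\em(a)--(c)}, the Green matrix for $\beta=0$ satisfies
$|G_{i,j}(x,\xi)|\le c\,|x-\xi|^{-1}$ for all $x,\xi\in\K$ and $i,j=1,2,3$.
\end{Co}

\pf By Theorem \ref{strip}, $\Lambda_+\ge0$ and $\Lambda_-\le-1$, and
$\kappa_\pm=1$ in the case of equality. The function $W_0$ is bounded. So the
assertion follows from Theorem \ref{main} with $l=m=0$. \epf

\section{A mixed problem with unbounded solutions}

We fix a number $s_0>2$ and construct domains $\Omega$ for which $\T_s$ has a
nontrivial kernel at a point near $s_0$. They depend on a small parameter $L$. The
constants in this section may depend on $s_0$, but not on $L$.

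\subsection{The cone}

Put $h=L^5$ and $L'=L-L^2$. Let $I_1,I_2$ be two arcs of great circles of length $L$
with a common end point $O$, where they form the slightly obtuse angle
$\arccos(-s_0L^2)$. Let ${\cal W}$ be the open lune with vertex $O$ and this angle
whose boundary contains $I_1$ and $I_2$. For $j=1,2$ we introduce a latitude $x_j$
and a longitude $y_j$ such that
\[
I_j=\{0\le x_j\le L,\ y_j=0\},\qquad x_j(O)=L,\qquad y_j>0\mbox{ in }{\cal W}.
\]
(Cartesian coordinates will no longer be needed.) The metric is
$dx_j^2+\cos^2x_j\,dy_j^2$, and
\begin{equation}\label{angle}
\nabla x_1\cdot\nabla x_2=-s_0L^2\quad\mbox{at }O .
\end{equation}
We define
\[
S_j={\cal W}\cap\{0<x_j<2L,\ 0<y_j<h\},\qquad\Omega=S_1\cup S_2,\qquad
C=S_1\cap\{x_1<L'\}.
\]
Thus $\Omega$ is a thin L-shaped spherical polygon whose arms have length $L+O(h)$.
We prescribe
\begin{itemize}
\item condition (iii) on $I_2$ and on the three sides $x_1=0$, $y_1=0$, $y_1=h$ of
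the channel $C$,
\item condition (ii) on the end $x_2=0$ of $S_2$,
\item condition (iv) on the rest of $\partial\Omega$.
\end{itemize}
The cone has eight faces, and two of its edges have angle $\pi$. The idea is that
of a wedge. The field $\psi$ leaving $C$ pushes the second arm along $I_2$, and by
(\ref{angle}) its size is multiplied by $1/(s_0L^2)$.

We divide the area element in $\T_s$ and in $\|\cdot\|$ by $|C|=h\sin L'$. Let
$\chi$ be the characteristic function of $C$, so that $\|\chi\|=1$. Let
$\langle f\rangle=(f,\chi)$ be the mean value of $f$ over $C$. The space $X$ is
equipped with the norm
\[
\|(\phi,\psi)\|_X=\big(\|\phi\|^2+\|\nabla\phi-\psi\|^2+\|e(\psi)\|^2\big)^{1/2}.
\]
For fixed $L$ this norm is equivalent to the $W^{1,2}$ norm, by Korn's inequality
and the compactness of the imbedding $W^{1,2}\subset L_2$. The form $\T_s$ is a
polynomial in $s$ whose coefficients are bounded on $X\times L_2$ uniformly in $L$.

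\subsection{Three uniform estimates}

\begin{Le}\label{la}
For every $f\in L_2(\Omega)$ with $\langle f\rangle=0$ there is a field $z$ such
that $(0,z)\in X$, $\dv z=f$ and $\|(0,z)\|_X\le c\|f\|$.
\end{Le}

\pf We use Bogovski\u{\i}'s lemma \cite[Le.III.3.1]{galdi}. On a bounded convex
plane domain, a function $f$ with mean value zero is the divergence of a field
$z\in W_0^{1,2}$ with $\|\nabla z\|\le c\|f\|$, where $c$ depends only on a bound
for the ratio of diameter to inradius. Since
$\dv z=g^{-1/2}\partial_i(g^{1/2}z^i)$ in local coordinates, the lemma applies on
the sphere to small domains which are convex in geographic coordinates or in the
central projection. On such domains also $\|z\|\le c\|f\|$.

First we treat $\chi f$. Let $f_0(x_1)$ be the mean value of $f$ with respect to
$y_1$. The field
\[
\Big(\frac1{\cos x_1}\int_0^{x_1}f_0(\sigma)\cos\sigma\,d\sigma\Big)\nabla x_1
\]
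has divergence $f_0$ in $C$. It is tangent to the long sides of $C$ and vanishes
for $x_1=0$ and $x_1=L'$. Its extension by zero satisfies the required boundary
conditions and estimate. We cut $C$ along parallels into cells of length between
$h$ and $2h$. The function $f-f_0$ has mean value zero on every cell, and we apply
Bogovski\u{\i}'s lemma to each of them.

Next we treat $(1-\chi)f$. On $I_2$ we have $\sin x_1\ge\sin L\cos L$, since the
angle at $O$ is obtuse. Hence $x_1>L'+L^2/2$ on $I_2$. It follows that
$\Omega\setminus\bar C=\Omega\cap{\cal W}'$, where
\[
{\cal W}'={\cal W}\cap\{x_1>L'\}\cap\{x_2>0\}.
\]
The open set ${\cal W}'$ is geodesically convex, and it contains no point of a side
of type (ii) or (iii). Take a maximal $h$-separated subset $\{\omega_\nu\}$ of
$\Omega\cap{\cal W}'$, and let $D_\nu$ be the intersection of ${\cal W}'$ with the
disk of radius $10h$ about $\omega_\nu$. These convex sets cover
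$\Omega\cap{\cal W}'$ with bounded multiplicity. The arms have width at most $h$,
and the angles of ${\cal W}'$ adjacent to them are nearly right angles. So each
$D_\nu$ contains a disk of radius $h$ which does not meet $\Omega$.

Split $(1-\chi)f$ into pieces carried by disjoint subsets of the sets
$D_\nu\cap\Omega$. Extend each piece by a constant on the disk just mentioned, so
that its mean value over $D_\nu$ becomes zero. Apply Bogovski\u{\i}'s lemma in
$D_\nu$, add the resulting fields, and restrict the sum to $\Omega$. \epf

\begin{Le}\label{lb}
There is a real pair $(\phi,\psi)\in X$ with $\|(\phi,\psi)\|_X\le c$ and
$\langle\phi\rangle\ge1/2$.
\end{Le}

\pf The function $P=\sin x_2/\sin L$ is the restriction to $S^2$ of a linear
function. Hence $\nabla^2P=-PI$, and this tensor is bounded on $\Omega$. Let
$F(x_1)=P|_{y_1=0}$. Then $F''=-F$, $F(L)=1$ and, by (\ref{angle}),
$F'(L)=-s_0L^2\cot L$. Thus $F=1+O(L^2)$ and $F'=O(L)$ on $[0,2L]$. On $S_1$ the
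difference $R=P-F(x_1)$ satisfies $R=O(h/L)$ and $\nabla^2R=O(1)$.

We choose smooth functions $\zeta_0,\zeta$ of $x_1$ with values in $[0,1]$ as
follows. The first satisfies $\zeta_0(0)=1$, $\zeta_0=0$ for $x_1>L/2$, and
$|\zeta_0'|\le c/L$. The second satisfies $\zeta=0$ for $x_1<L'$, $\zeta=1$ for
$x_1>L'+L^2/2$, and $|\zeta^{(k)}|\le cL^{-2k}$ for $k=1,2$. We put
$(\phi,\psi)=(P,\nabla P)$ on $S_2$ and
\[
\phi=F+\zeta R,\qquad
\psi=\nabla F+\zeta\nabla R-R\nabla\zeta-F'(0)\,\zeta_0\nabla x_1
\quad\mbox{on }S_1 .
\]
The two definitions agree on $S_1\cap S_2$. In $C$ the field $\psi$ is parallel to
$\nabla x_1$, and it vanishes for $x_1=0$. In $S_2$ it is parallel to $\nabla x_2$,
and $\phi=0$ for $x_2=0$. Hence $(\phi,\psi)\in X$. On $S_1$ we have
\begin{align*}
\nabla\phi-\psi&=2R\nabla\zeta+F'(0)\,\zeta_0\nabla x_1,\\
e(\psi)&=\nabla^2F+\zeta\nabla^2R-R\nabla^2\zeta-F'(0)\,e(\zeta_0\nabla x_1).
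\end{align*}
All terms are bounded, because $h=L^5$. Since $|\Omega|\le3|C|$ and $\phi=F$ in
$C$, the lemma follows. \epf

\begin{Le}\label{lc}
For all $(\phi,\psi)\in X$ we have
$|\langle\dv\psi+s_0\phi\rangle|\le c\sqrt L\,\|(\phi,\psi)\|_X$.
\end{Le}

\pf Let $\|(\phi,\psi)\|_X=1$ and $D=|\phi|+|\nabla\phi-\psi|+|e(\psi)|$. Denote by
$D_j(y_j)$ the quadratic mean of $D$ over the meridian arc of $S_j$ with longitude
$y_j$. Then
\begin{equation}\label{Dj}
\frac1h\int_0^hD_j^2\,dy_j\le c .
\end{equation}
Let $v_j,w_j$ be the components of $\psi$ along the meridians and parallels of the
$j$th coordinate system. The diagonal elements of $e(\psi)$ are $\partial_{x_j}v_j$
and $(\cos x_j)^{-1}\partial_{y_j}w_j-v_j\tan x_j$. Therefore
\[
|\partial_{x_j}v_j|\le D,\qquad|\partial_{x_j}\phi-v_j|\le D,\qquad
|\partial_{y_j}w_j|\le D+|v_j| .
\]
Since $v_1=0$ for $x_1=0$, on almost every meridian of $S_1$ we have
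\begin{equation}\label{m1}
|v_1|+\osc\phi\le cLD_1,\qquad|\phi|\le cD_1,\qquad
|v_1-v_1(L',y_1)|\le cL^{3/2}D_1\ \mbox{ for }x_1>L' .
\end{equation}
Since $\phi=0$ for $x_2=0$, on almost every meridian of $S_2$ we have
\begin{equation}\label{m2}
\osc v_2\le cLD_2,\qquad|\phi-x_2v_2|\le cLD_2,\qquad|v_2|\le cD_2/L .
\end{equation}
The last inequality follows from the first two, because the quadratic mean of
$\phi$ on the meridian is at most $D_2$.

We compare the two arms on the set $Q=S_1\cap S_2\cap\{y_1>Lh\}$. The angle at $O$
exceeds $\pi/2$ by $\arcsin(s_0L^2)$, which is much smaller than $L$ and much larger
than $h$. Consequently,
\[
Q\subset Q^*=\{L-2h<x_2<L,\ 0<y_2<h\}\subset S_2 .
\]
For a function $f$ on $Q$, let $[f]$ be obtained by averaging first over the arcs
$Q\cap\{y_1=\mbox{const}\}$ and then over $Lh<y_1<h$. These arcs have length
comparable to $h$. So $[\,|f|\,]\le ch^{-2}\int_Q|f|\,d\omega$, and $[D_j]\le c$ by
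(\ref{Dj}).

The boundary conditions on $C$ and the divergence theorem give
\[
\langle\dv\psi\rangle=\frac{\cot L'}h\int_0^hv_1(L',y_1)\,dy_1 .
\]
By (\ref{Dj}), (\ref{m1}) and Cauchy's inequality, the meridians with $y_1<Lh$
contribute $O(\sqrt L)$ to this expression and to $\langle\phi\rangle$. Using
(\ref{m1}), (\ref{m2}) and $L\cot L'=1+O(L)$, we obtain
\begin{equation}\label{means}
\langle\dv\psi\rangle=L^{-1}[v_1]+O(\sqrt L),\qquad
\langle\phi\rangle=[\phi]+O(\sqrt L)=L\,[v_2]+O(\sqrt L).
\end{equation}
Since $w_2=0$ on $I_2$, integration along the parallels of $Q^*$ yields
\[
[\,|w_2|\,]\le\frac ch\int_{Q^*}(D+|v_2|)\,d\omega
\le c\,\big(\sqrt{hL}+h/L\big)\le cL^3 .
\]
By (\ref{angle}), $v_1=(-s_0L^2+O(h))\,v_2+O(|w_2|)$ on $Q$. Hence
$[v_1]=-s_0L^2[v_2]+O(L^3)$. Together with (\ref{means}), this proves the
lemma. \epf

\subsection{Existence of eigenvalues}

\begin{Th}\label{counter}
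Let $\lambda_0$ be a point of the interval $(-1,0)$ or of the line
$\re\lambda=-1/2$, and let $s_0=(1-\lambda_0)(2+\lambda_0)$. For all small $L$, the
pencil ${\mathfrak A}$ of the problem described in Section {\em 5.1} has an
eigenvalue $\lambda(L)$, and $\lambda(L)\to\lambda_0$ as $L\to0$.
\end{Th}

\pf The number $s_0$ is real and greater than $2$. We put
\[
Z=X\times\{t\in L_2(\Omega):\ \langle t\rangle=0\},\qquad
X_0=\{(\phi,\psi)\in X:\ \dv\psi+s_0\phi\in\mathbb C\chi\}.
\]
Let $T(s):Z\to Z^*$ be the operator of the restriction of $\T_s$ to $Z$. Let
${\mathfrak a}$ be the form on $X$ given by the first three terms of $\T_{s_0}$. By
Lemma \ref{lc},
\[
\|\dv\psi\|\le s_0\|\phi\|+c\sqrt L\,\|(\phi,\psi)\|_X\quad\mbox{on }X_0 .
\]
Hence ${\mathfrak a}(y,\bar y)\ge c\|y\|_X^2$ for $y\in X_0$ and small $L$. Lemma
\ref{la} provides a uniform inf-sup condition for the multipliers $t$ with
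$\langle t\rangle=0$, and $X_0$ is the kernel of the corresponding constraint. By
Brezzi's theorem \cite{brezzi}, these two properties imply that $T(s_0)$ has a
uniformly bounded inverse. The Neumann series shows that $T(s)^{-1}$ is analytic
and uniformly bounded in a disk about $s_0$ whose radius is independent of $L$.

Define functionals on $Z$ by
\[
\ell(\phi,\psi,t)=\langle\phi\rangle,\qquad
\ell_s(\phi,\psi,t)=\langle\dv\psi+s\phi\rangle
=\T_s\big((0,0,\chi),(\phi,\psi,t)\big),
\]
and consider the analytic functions
\[
k(s)=\ell\big(T(s)^{-1}\ell\big),\qquad d(s)=\ell_s\big(T(s)^{-1}\ell_s\big).
\]
If $d(s)=0$, then $(0,0,\chi)-T(s)^{-1}\ell_s$ is a nonzero element of the kernel of
$\T_s$ on $X\times L_2(\Omega)$. We have $\ell_s=(s-s_0)\ell+\ell_{s_0}$, where
$\|\ell\|\le1$ and, by Lemma \ref{lc}, $\|\ell_{s_0}\|\le c\sqrt L$. Thus
\begin{equation}\label{schur}
d(s)=(s-s_0)^2k(s)+O(\sqrt L)
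\end{equation}
uniformly in the disk.

We bound $k(s_0)$ from below. The $X$-component $y_*$ of $T(s_0)^{-1}\ell$ is real,
lies in $X_0$, and satisfies ${\mathfrak a}(y_*,y)=\ell(y)$ for all $y\in X_0$. Take
the pair $(\phi,\psi)$ from Lemma \ref{lb} and put $f=\dv\psi+s_0\phi$. Let $z$ be
the real field which Lemma \ref{la} assigns to $f-\langle f\rangle\chi$. Then
$y_0=(\phi,\psi-z)$ belongs to $X_0$, $\|y_0\|_X\le c$, and $\ell(y_0)\ge1/2$. By the
Cauchy--Schwarz inequality,
\[
k(s_0)={\mathfrak a}(y_*,y_*)\ge\frac{\ell(y_0)^2}{{\mathfrak a}(y_0,y_0)}\ge c>0 .
\]
Since $k$ is analytic and uniformly bounded, $|k(s)|\ge c/2$ in a smaller disk,
again of radius independent of $L$. By (\ref{schur}) and Rouch\'e's theorem, $d$ has
a zero $s$ with $|s-s_0|\le cL^{1/4}$. By Lemma \ref{transf}, both roots of the
equation $(1-\lambda)(2+\lambda)=s$ are eigenvalues. One of them tends to
$\lambda_0$. \epf

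\begin{Co}
For every $\delta\in(0,1/2)$ there is a polyhedral cone with eight faces of types
{\em(ii)--(iv)} such that $-1/2<\Lambda_+<-1/2+\delta$ for $\beta=0$. For suitable
data in $C_0^\infty(\K)^4$, the solution with finite energy satisfies
$|u(x)|\ge c\,|x|^{-1/2+\delta}$ as $x$ tends to the vertex along a ray. In
particular, {\em(\ref{newton})} fails.
\end{Co}

\pf Apply Theorem \ref{counter} with $\lambda_0=-1/2$. Both $\lambda(L)$ and
$-1-\lambda(L)$ are eigenvalues, and by Lemma \ref{real} one of them has real part
greater than $-1/2$. This gives the bound for $\Lambda_+$. Theorem \ref{sharp} gives
data $\Phi$ for which the solution has the stated growth.

We may assume that $\Phi_4=0$. Indeed, $\Phi_4$ is the divergence in $\K$ of a
smooth field $v$ with compact support which meets $\partial\K$ only inside one face
of type (iv). We can take $v$ normal to that face and independent of the normal
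variable near it. Adding a solenoidal field, supported near the same part of the
face, we make the tangential stress vanish there. (If the face is $x_3=0$ in
Cartesian coordinates and $v=(0,0,v_3(x'))$ near it, add
$(-\vartheta'(x_3)\nabla_{x'}v_3,\ \vartheta(x_3)\Delta_{x'}v_3)$, where $\vartheta$
has small support and equals $x_3^2/2$ near $0$.) Then $(v,0)$ satisfies all
boundary conditions. Adding it to the solution, we obtain a solution with
divergence zero and with a bounded force whose support is compact and does not
contain the vertex. Its velocity is represented by the elements $G_{i,j}$ with
$i,j\le3$. So (\ref{newton}) would make it bounded near the vertex. \epf

\end{document}
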